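\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\diag}{diag}
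\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Strong approximation for quaternary quadrics]{Strong approximation with exponent five for quaternary quadrics over $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be any odd prime power and $F$ a non-degenerate quadratic form over $\FF_q[t]$ in four variables, of discriminant $\Delta$. Assuming the local conditions and $\gcd(\Delta^\infty,f)=O(1)$, we solve $F(x)=f$ in a prescribed class modulo $g$ as soon as $\deg f\ge(5+\eps)\deg g+O(1)$. Sardari and Zargar obtained the exponent $6$ and conjectured the exponent $4$. Our theorem covers definite and indefinite forms, allows $f$ and $g$ to have common factors, and places the solution in a prescribed cone or ball at infinity. We also prove the conjecture, again for every odd $q$, for the residue classes of small height. These include the classes that rule out exponents below $4$. The main tool is a treatment of the minor arcs as one square-integrable automorphic function, to which the Ramanujan bound applies.
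\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime power $q$, and put $\cO=\FF_q[t]$, $K=\FF_q(t)$ and $K_\infty=\FF_q(\!(1/t)\!)$, with $|x|=q^{\deg x}$. Let $F(x)=x^\intercal Ax$ be a quadratic form over $\cO$ in four variables with $\Delta=\det A\ne0$, and let $X_f$ be the quadric $F(x)=f$. For nonzero $f,g\in\cO$ and $\lambda\in\cO^4$, we ask how large $f$ must be for the system
\begin{equation}\label{system}
F(x)=f,\qquad x\equiv\lambda\bmod g
\end{equation}
to have a solution $x\in\cO^4$. The \emph{local conditions} are that \eqref{system} be soluble over every completion of $\cO$. We write $\gcd(\Delta^\infty,f)=O(1)$ when the primes of $\Delta$ divide $f$ to bounded order.

Following \cite{SZ}, a set $\Omega\subset K_\infty^4$ is an \emph{anisotropic cone} if it is stable under scalars and there are constants $\omega,\omega'$ such that every $x\in\Omega$ satisfies $|F(x)|\ge q^{-\omega'}|x|^2$ and $x+y\in\Omega$ for all $|y|\le q^{-\omega}|x|$. Sardari and Zargar \cite[Theorems 1.1 and 1.6]{SZ} solve \eqref{system} inside such a cone when $\deg f\ge(6+\eps)\deg g+O(1)$. In five or more variables they reach the optimal exponent $4$. We lower their exponent in four variables.

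\begin{theorem}[Strong approximation]\label{main}
Let $q$ be any odd prime power, $\eps>0$, $F$ as above and $\Omega$ an anisotropic cone. Suppose that $\gcd(\Delta^\infty,f)=O(1)$ and that the local conditions hold. Let $x_\infty\in\Omega\cap X_f(K_\infty)$ and let $k\ge0$ be an integer. There is a constant $C$, independent of $f,g,\lambda,x_\infty,k$, such that if
\[\deg f\ge(5+\eps)(\deg g+k)+C,\]
then \eqref{system} has a solution $x\in\Omega\cap\cO^4$ with $|x-x_\infty|\le q^{-k}|x_\infty|$.
\end{theorem}

One cone meets every $X_f(K_\infty)$ \cite[Lemma 5.2]{SZ}, so the case $k=0$ replaces $6$ by $5$ in \cite[Theorem 1.1(ii)]{SZ}. The case $g=1$ does the same for approximation at infinity. No coprimality is required of $g$. The expected truth is the following.

\begin{conjecture}[{\cite[Conjecture 1.2]{SZ}}]\label{conj}
If $\gcd(\Delta^\infty,fg)=O(1)$ and the local conditions hold, then \eqref{system} is soluble once $\deg f\ge(4+\eps)\deg g+O_{\eps,F}(1)$.
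\end{conjecture}

For $F$ isotropic over $K_\infty$ this follows from classical strong approximation, since no cone is prescribed. We do not prove the conjecture in general. We do prove it for the classes in which it is tight.

\begin{theorem}\label{small}
There is an absolute constant $\eta>0$ with the following property. Let $F$ be anisotropic over $K_\infty$, let $\gcd(g,\Delta)=1$ and $\gcd(\Delta^\infty,f)=O(1)$, and suppose that the local conditions hold. Suppose that $\lambda\equiv\alpha c\bmod g$, where $\alpha$ is prime to $g$ and $c\in\cO^4$ is a primitive vector of degree $h\le\eta\deg g$. Then \eqref{system} is soluble once
\[\deg f\ge(4+\eps)\deg g-2h+O_{\eps,F}(1).\]
\end{theorem}

\begin{remark}
This threshold is sharp up to $\eps$, by the argument of \cite[Proposition 1.7]{SZ}. Put $B(x,y)=F(x+y)-F(x)-F(y)$. For $x=\alpha c+gu$ we have
\begin{equation}\label{identity}
F(x)=\alpha B(c,x)-\alpha^2F(c)+g^2F(u).
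\end{equation}
So $f$ determines $B(c,x)$ modulo $g^2$, and a suitable class of $f$ modulo $g^2$ forces $\deg B(c,x)\ge2\deg g-1$. On the other hand $\deg B(c,x)\le h+\frac12\deg f+O(1)$.
\end{remark}

Theorem \ref{main} also bounds the diameter of Morgenstern's $(q+1)$-regular Ramanujan graphs \cite{Mo}. The spectral gap alone gives the constant $2$.

\begin{corollary}
Let $q$ be any odd prime power, and let $G$ be the Morgenstern graph of an irreducible $g$ prime to $t(t-1)$. Then $G$ has diameter at most $(\frac53+\eps)\log_q|G|+O_\eps(1)$.
\end{corollary}

\begin{proof}
We use the description in \cite[\S1]{SZ}. Take $F=x_1^2-\nu x_2^2-(t-1)(x_3^2-\nu x_4^2)$ with $\nu\in\FF_q$ a non-square. Each vertex of the Cayley graph $G$ is represented by some $x$ with $F(x)=t^j$ and $(x_1,x_2)\equiv(1,0)\bmod t-1$, and it then lies within distance $j$ of the identity. Representatives that are proportional modulo $g$ give the same vertex, and $|G|\gg q^{3\deg g}$.

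Given $x$, choose $j'\equiv j\bmod2$ of size $(5+\eps)\deg g+O_\eps(1)$. Apply Theorem \ref{main} with $f=t^{j'}$, modulus $(t-1)g$ and $\lambda\equiv t^{(j'-j)/2}x$. The vector $t^{(j'-j)/2}x$ is a local solution away from $t$, and at $t$ the form is unimodular. We obtain a representative of the same vertex with norm $t^{j'}$.
\end{proof}

\subsection{Method of proof}
We treat all places $w$ of $K$ alike. Let $\|\cdot\|_w$ be the sup norm on $K_w^4$, let $q_w=q^{\deg w}$, and let $\Sigma$ consist of $\infty$ and the primes of $\Delta$. Theorem \ref{main} is a special case of the next result.

\begin{theorem}\label{adelic}
Fix $\eps,\kappa>0$. Let $f\in K^\times$. For every place $w$ let $x_w\in X_f(K_w)$ and let $e_w\ge0$ be an integer, with $\|x_w\|_w=1$ and $e_w=0$ for almost all $w$. Assume that $|f|_w\ge\kappa\|x_w\|_w^2$ for $w\in\Sigma$. Define $n$ and $T$ by
\[n=\sum_we_w\deg w,\qquad q^{T+n}=\prod_w\|x_w\|_w.\]
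If $T\ge(\frac32+\eps)n+O_{\eps,\kappa,F}(1)$, there is $x\in X_f(K)$ with $\|x-x_w\|_w\le q_w^{-e_w}\|x_w\|_w$ for all $w$.
\end{theorem}

We count solutions in a coset of a lattice $\Lambda$ of covolume about $q^n$. The expected count is about $q^{2T-n}$. The generating function is a theta function on $\SL_2$, and we cut it off at a height in the cusp. What remains is the minor arc contribution. It is square-integrable even when $F$ is isotropic. Taken over all cosets of $\Lambda$ in its dual, its squared norm is essentially $q^n$. The Ramanujan bound then gives a minor arc estimate $q^{T+n/2}$, which suffices when $T>3n/2$.

The norm is this small only if the cut is made low enough, at a height depending on the shortest dual vector. The major arcs then contain terms coming from the multiples of that vector. We sum these into ternary singular series and control them by Weil's Riemann hypothesis.

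The loss relative to Conjecture \ref{conj} is a factor $q^{n/2}$. It occurs in Lemma \ref{poincare}, where the Cauchy--Schwarz inequality discards any cancellation between different automorphic forms.

\subsection{Comparison with other results}
The exponent $6$ in \cite{SZ}, like its counterpart over $\mathbb Z$ in \cite{Sa}, comes from the delta method and Weil's bound for Kloosterman sums. That proof avoids the Ramanujan conjecture, whereas ours uses it. The exponent $4$ follows from a twisted Linnik--Selberg conjecture for the sum of four squares \cite{BKS} and for Morgenstern's form \cite{SZ2}. We know of no earlier exponent below $6$ that is valid for every odd $q$.

Combining the Petersson norm of a theta series with the Ramanujan bound is an established method for definite forms over $\mathbb Z$; see Rouse \cite{Ro}, Waibel \cite{Wa} and Rouse--Thompson \cite{RT}. The last two papers identify a short dual vector as the cause of a large norm. Khayutin, Nelson and Steiner \cite{KNS} also estimate norms of theta functions by counting lattice points. The proof of Theorem \ref{small} reduces to a ternary problem of the type treated by Duke and Schulze-Pillot \cite{DS}, and over $\FF_q[t]$ by Altu\u g and Tsimerman \cite{AT}. To get polynomial uniformity in the form, we bound toric periods in the manner of Clozel and Ullmo \cite{CU}.

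\subsection{Outline of the paper}
Section \ref{s:circle} sets up the circle method and Section \ref{s:sums} bounds the exponential sums. The minor arcs are treated in Section \ref{s:minor} and the major arcs in Section \ref{s:major}. Section \ref{s:proof} proves Theorems \ref{adelic} and \ref{main}, and Section \ref{s:small} proves Theorem \ref{small}.

\subsection{Summary of notations}\label{s:not}
\begin{itemize}
\item $\cO_w$, $\varpi_w$, $v_w$ are the valuation ring, a uniformizer and the valuation at $w$. The adeles are $\A$, the idele norm is $|\cdot|_\A$, and $\hO=\prod_w\cO_w$, including $w=\infty$. Effective divisors are identified with integral ideles modulo units.
\item $\psi$ is the standard character of $\A/K$. Its conductor $\fo=\prod\fo_w$ has $\fo_\infty=t^{-2}\cO_\infty$ and $\fo_w=\cO_w$ otherwise. The dual of a lattice $\Lambda$, inside its span, is $\Lambda^*=\{y:B(y,\Lambda)\subset\fo\}$.
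\item $K^j$ has covolume $1$ in $\A^j$, so $\vol\hO=q$ and $\vol\fo=q^{-1}$. The symbol $\avg$ denotes an average for Haar measure.
\item $\bn(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $\bfm(a)=\diag(a,a^{-1})$ and $\bd(a)=\diag(a,1)$. The idele $\iota$ equals $t$ at $\infty$ and $1$ elsewhere, and $\cK=\SL_2(\hO)$.
\item $\chi$ is the character of $K(\sqrt\Delta)/K$. Implied constants may depend on $q,F,\kappa,\eps$, and $\eps$ may change from line to line.
\end{itemize}
We use two standard estimates. First, an effective divisor of degree $O(T)$ involves $o(T)$ places and has $O(q^{\eps T})$ effective subdivisors. Second, let $L(u)$ be an Euler product of bounded degree whose local roots have modulus at most $1$. Suppose it is a polynomial of degree $O(T)$ with all zeros on $|u|=q^{-1/2}$. The $j$th coefficient of $\log L$ is then $O(\min(q^j,Tq^{j/2}))$. Hence $\log|L(u)|=o(T)$ for $|u|\le q^{-1/2-\eps}$, and comparing linear factors gives $L(u)\ll q^{\eps T}$ on $|u|=q^{-1/2}$.

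\section{The circle method on a lattice coset}\label{s:circle}

Until Section \ref{s:proof} we keep the data of Theorem \ref{adelic} and assume $T\ge\frac32n+C$ with $C$ large.

\subsection{The lattice}
Choose an idele $\tau$ with $|\tau|_w=q_w^{-e_w}\|x_w\|_w$, and put
\[\mu=(x_w/\tau_w)_w,\qquad \zeta=F(\mu)=f/\tau^2.\]
Then $|\tau|_\A=q^T$ and $|\zeta|_\A=q^{-2T}$. Fix a lattice $L=\prod L_w$ with $F(L)\subset\fo$, where $L_w=\cO_w^4$ for finite $w$ and $L_\infty\subset\cO_\infty^4$.

We have $B(\mu_w,L_w)=\varpi_w^{-e_w'}\fo_w$, with $e_w'=e_w$ outside $\Sigma$ and $e_w'=e_w+O(1)$ on $\Sigma$. Increasing $e_w$ by a bounded amount for $w\in\Sigma$, we may assume that $e'_w\ge1$ and $v_w(\zeta)<0$ there. This is the only use of the hypothesis involving $\kappa$. From now on we write $e_w$ for $e_w'$. These changes move $n$ and $T$ by $O(1)$. Define
\[\Lambda=\{u\in L:B(\mu,u)\in\fo\},\qquad M=\Lambda^*=L^*+\hO\mu.\]
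Both $L_w/\Lambda_w$ and $M_w/L_w^*$ are cyclic of order $q_w^{e_w}$. So $\vol\Lambda\asymp q^{-n}$, and $F(y)-\zeta\in\fo$ for all $y\in\mu+\Lambda$.

Call $w$ \emph{good} if $e_w=0$ and \emph{bad} otherwise. A bad place is \emph{special} if $v_w(\zeta)>0$; such a place lies outside $\Sigma$. The bad places and the zeros of $\zeta$ have total degree $O(T)$.

The coset $\tau(\mu+\Lambda)$ lies inside the balls of Theorem \ref{adelic}. So we study
\[\mathcal N=\#\{x\in K^4\cap\tau(\mu+\Lambda):F(x)=f\}=\int_{\A/K}E(b)\,db,\qquad E(b)=\sum_{x\in K^4\cap\tau(\mu+\Lambda)}\psi\big(b(F(x)-f)\big).\]
The function $E$ is invariant under $\tau^{-2}\hO$.

\subsection{Short dual vectors}
View $M$ as a vector bundle on $\mathbb P^1$, with splitting type $a_1\ge\dots\ge a_4$. Then
\[H^0(M(-i))=K^4\cap\iota^{-i}M,\qquad h^0(M(-i))=\sum_l\max(a_l-i+1,0).\]
We have $\sum a_l=n+O(1)$, and $a_4\ge-O(1)$ because $M\supset L^*$. Let $c_0\in K^4$ span the summand of degree $a_1$. Put
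\[h=n-a_1,\qquad H=T-a_1,\qquad i_0=\min(a_1,h)+C_0.\]
Note that $-O(1)\le h$ and $a_2\le h+O(1)$. We take the constant $C_0$ so large that $i_0\ge0$ and $i_0\ge a_2$.

\begin{lemma}\label{short}
If $0\le i\le i_0$, then $2i+h^0(M(-i))\le n+O(1)$. If $i>i_0$, then $H^0(M(-i))\subset Kc_0$, and this space vanishes unless $i\le a_1$ and $h<n/2$.
\end{lemma}

\begin{proof}
If at least two summands contribute, then $h^0(M(-i))\le n-2i+O(1)$. Otherwise $2i+h^0(M(-i))\le\max(2i,a_1+i+1)\le a_1+h+O(1)$. For the second claim, $i>i_0\ge a_2$, and $i_0<i\le a_1$ forces $h<a_1$.
\end{proof}

\subsection{Major and minor arcs}
For $s\in\SL_2(\A)$, let $\hgt(s)$ be the maximum of $\prod_w\|vs\|_w^{-1}$ over nonzero row vectors $v\in K^2$. This is left $\SL_2(K)$-invariant and right $\cK$-invariant. Since vector bundles on $\mathbb P^1$ split, $\hgt(s)=q^i$ with $i\ge0$, and
\begin{equation}\label{reduction}
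s\in\SL_2(K)\,\bn(\A)\bfm(\iota^i)\cK.
\end{equation}
By the product formula, at most one line of vectors $v$ has $\prod_w\|vs\|_w<1$.

Put $s_b=\bn(b)\bfm(\tau^{-1})$. The vector $(0,1)s_b$ has norm $q^T$. For $d\in K$, the vector $(1,d)s_b$ has norm $q^{\deg\fr-T}$, where $\fr$ is the polar divisor of the adele $\tau^2(b+d)$. Define the major arcs by
\[\mathfrak M=\{b\in\A/K:\hgt(s_b)>q^{i_0}\},\]
and let $\mathfrak m$ be the complement. Thus $\mathfrak M$ is the injective image of the set of $\tau^{-2}a$, where $a\in\A$ has polar divisor of degree less than $T-i_0$. Each class $a+\hO$ contributes measure $q^{1-2T}$.

For an effective divisor $\fr$ and $c\in\A^4$, put
\[S_\fr(c)=\sum_a\ \avg_{y\in\mu+\Lambda}\psi\big(a(F(y)-\zeta)+B(c,y)\big),\]
where $a$ runs over the classes in $\A/\hO$ with polar divisor $\fr$. Poisson summation over $K^4$ gives
\begin{equation}\label{major}
\int_{\mathfrak M}E(b)\,db=\mathcal V\sum_{\deg\fr<T-i_0}\ \sum_{c\in\tau K^4}S_\fr(c),\qquad \mathcal V=q^{2T+1}\vol\Lambda\asymp q^{2T-n}.
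\end{equation}
Translating $y$ by $\fr\Lambda$ shows that $S_\fr(c)=0$ unless $c\in\fr^{-1}M$. So the vectors $c/\tau$ that occur run over a $K^\times$-multiple of $H^0(M(\deg\fr-T))$.

\section{Bounds on the exponential sums $S_\fr(c)$}\label{s:sums}

For $\fr=\sum k_ww$ we have a factorization $S_\fr(c)=\prod_wS_w(k_w,c)$, and $|S_w(0,c)|\le1$. We use the usual bound for Gauss sums, obtained by squaring and differencing. Let $\Lambda'$ be a non-degenerate $\cO_w$-lattice with $F(\Lambda')\subset\fo_w$, let $v_w(a)=-k$, and let $\ell$ be any linear form. Then
\begin{equation}\label{gauss}
\Big|\avg_{u\in\Lambda'}\psi\big(aF(u)+\ell(u)\big)\Big|\le[\Lambda':\Lambda'\cap\varpi_w^k\Lambda'^*]^{-1/2}.
\end{equation}

\begin{lemma}\label{local}
Let $k\ge1$.
\begin{enumerate}
\item For all $w$ and $c$ we have $|S_w(k,c)|\le C_wq_w^{-k}$, where $C_w=O(1)$, and $C_w=1$ outside $\Sigma$.
\item If $w$ is bad, then $S_w(k,0)=0$.
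\item If $w$ is good, $F(c)=0$ and $c\in\varpi_w^{-k}\Lambda_w$, then $S_w(k,c)=\chi(w)^kq_w^{-2k}\sum_a\psi(-a\zeta)$. In particular $|S_w(k,c)|\le q_w^{-2k+\min(k,v_w(\zeta))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $w$ from the lattices, and put $j=\min(k,e_w)$.

(1) The chain $\Lambda\subset L\subset L^*\subset M$ has two cyclic steps of order $q_w^{e_w}$. Its middle step is bounded, and trivial outside $\Sigma$. So $[M:\Lambda+\varpi^kM]\le C_w^2q_w^{2j}$. By \eqref{gauss}, each average is at most $C_wq_w^{j-2k}$.

Translating by $\Lambda\cap\varpi^kM$ shows that the average vanishes unless $a\mu+c\in M+\varpi^{-k}\Lambda$. The vector $\mu$ has annihilator $\varpi^j$ modulo $\varpi^kM+L^*$. So this condition fixes $\varpi^ka$ modulo $\varpi^j$, which leaves at most $q_w^{k-j}$ values of $a$.

(2) Choose $u\in\varpi^{e_w}L\subset\Lambda$ such that $B(\mu,u)$ generates $\fo_w$. Then $B(\Lambda,u)\subset\varpi\fo_w$ and $F(u)\in\varpi^2\fo_w$. Replacing $y$ by $y+\varpi^{k-1}zu$ with $z\in\cO_w$ multiplies the summand by a fixed nontrivial character of $z$.

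(3) Here $\mu+\Lambda=\Lambda$ is unimodular. Complete the square. The Gauss sum of a unimodular quaternary form is $\chi(w)^kq_w^{-2k}$ for every $a$, and what remains is a Ramanujan sum.
\end{proof}

\begin{lemma}\label{series}
The series $\mathfrak S=\sum_\fr S_\fr(0)$ satisfies $\mathfrak S\gg q^{-\eps T}$. For $r\le T$ we have
\[\sum_{\deg\fr\ge r}|S_\fr(0)|\ll q^{-r+\eps T},\qquad \sum_{\deg\fr=r}\ \sup_{F(c)=0}|S_\fr(c)|\ll q^{-r+\eps T}.\]
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the Euler factor of $\mathfrak S$ is $1$ at bad places. At good places it is
\[\big(1-\chi(w)q_w^{-2}\big)\sum_{j=0}^{v_w(\zeta)}\big(\chi(w)/q_w\big)^j.\]
This gives the lower bound.

Let $\fr_1$ be the part of $\fr$ supported on good places. For $F(c)=0$, Lemma \ref{local} gives
\[|S_\fr(c)|\ll q^{-\deg\fr}\,q^{\deg\gcd(\fr_1,\zeta)-\deg\fr_1}.\]
The second factor, summed over all $\fr_1$ of a given degree, is $O(q^{\eps T})$ by the divisor bound. When $c=0$ only $\fr=\fr_1$ occurs. In general there are $O(q^{\eps T})$ effective divisors of degree at most $T$ supported on the bad places, by Rankin's trick.
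\end{proof}

\section{Bounds on the minor arcs}\label{s:minor}

\begin{proposition}\label{minor}
We have $\int_{\mathfrak m}E(b)\,db\ll q^{T+n/2+\eps T}$.
\end{proposition}

\subsection{The truncated theta function}
Let $\rho$ be the Weil representation of $\SL_2(\A)$ attached to $F$ and $\psi$ \cite{We}. It acts on Schwartz--Bruhat functions on $\A^4$ by
\[\rho(\bn(b))\varphi(x)=\psi(bF(x))\varphi(x),\qquad\rho(\bfm(a))\varphi(x)=\chi(a)|a|_\A^2\varphi(ax),\]
and the Weyl element acts by the Fourier transform. The function $\theta_\varphi(s)=\sum_{x\in K^4}\rho(s)\varphi(x)$ is left $\SL_2(K)$-invariant.

Let $\delta_\nu$ be the indicator function of $\nu+\Lambda$, and let $\cH=\bigotimes\cH_w$ be the space with orthonormal basis $(\delta_\nu)_{\nu\in M/\Lambda}$. The group $\cK$ preserves $\cH$. It acts unitarily, and trivially at good places. For $\varphi\in\cH$ put
\[\Theta_\varphi(s)=\theta_\varphi(s)\,\mathbf 1_{\hgt(s)\le q^{i_0}},\qquad\|\Theta\|^2=\sum_\nu\int_{\SL_2(K)\backslash\SL_2(\A)}|\Theta_{\delta_\nu}(s)|^2\,ds,\]
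for a fixed Haar measure. Since $\theta_{\delta_\mu}(s_b)\psi(-bf)=\chi(\tau)q^{-2T}E(b)$, we have
\begin{equation}\label{coefficient}
\Big|\int_{\mathfrak m}E(b)\,db\Big|=q^{2T}\Big|\int_{\A/K}\Theta_{\delta_\mu}(s_b)\psi(-bf)\,db\Big|.
\end{equation}

\begin{lemma}\label{norm}
We have $\|\Theta\|^2\ll(n+1)q^n$.
\end{lemma}

\begin{proof}
Let $i\ge0$. A coset of $\iota^{-i}\Lambda$ contains at most $\#(K^4\cap L)=O(1)$ points of $K^4$. The function $\sum_\nu|\theta_{\delta_\nu}|^2$ is right $\cK$-invariant, so on $\bn(\A)\bfm(\iota^i)\cK$ it is
\[\ll q^{4i}\,\#(K^4\cap\iota^{-i}M).\]
Modulo $\bn(K)$ this set has volume $\asymp q^{-2i}$. By \eqref{reduction} we get $\|\Theta\|^2\ll\sum_{i=0}^{i_0}q^{2i+h^0(M(-i))}$. Now apply Lemma \ref{short}.
\end{proof}

\subsection{The special places}
Let $w$ be special and $e=e_w$. The vector $z=\varpi^e\mu_w$ is primitive, and $F(z)\equiv0\bmod\varpi^{2e}$. Choose an isotropic $u_2\in\cO_w^4$ with $B(z,u_2)=1$, and put $u_1=z-F(z)u_2$. Then $u_1,u_2$ is a hyperbolic pair with unimodular complement $V_0$, and
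\[\Lambda_w=\cO_wu_1\oplus\varpi^e\cO_wu_2\oplus V_0,\qquad\mu_w\equiv\varpi^{-e}u_1\bmod\Lambda_w.\]
So $M_w/\Lambda_w=(\cO_w/\varpi^e)^2$, with quadratic form $ab/\varpi^e$ and $\mu=(1,0)$.

After a Fourier transform in the second coordinate, $\SL_2(\cO_w)$ acts on functions on $(\cO_w/\varpi^e)^2$ by $\rho(k)\varphi(v)=\varphi(vk)$. The vector $\delta_\mu$ becomes $q_w^{-e/2}$ times the indicator function of the line $\{(1,*)\}$. This has two consequences.

First, $\rho(k)\varphi(v)=\varphi(vk/\det k)$ extends $\rho$ to $\GL_2(\cO_w)$. The vector $\delta_\mu$ is then fixed by the group $\cK_1(\varpi^e)$ of matrices with bottom row congruent to $(0,1)$ modulo $\varpi^e$.

Second, let $k\in\SL_2(\cO_w)$ have bottom row $(c,d)$, and put $j=\min(v_w(c),e)$. Counting the intersection of two lines gives
\begin{equation}\label{matrix}
\langle\rho(k)\delta_\mu,\delta_\mu\rangle_w=q_w^{j-e}\,\mathbf 1_{d\equiv1\bmod\varpi^j}.
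\end{equation}
For fixed $c$, the average of the right side over $d\in\cO_w$ is $q_w^{-e}$.

\subsection{Passage to $\GL_2$}
Let $\mathcal U_w=\cO_w^\times$ at good and special places. At the other places, which include $\infty$, let $\mathcal U_w$ be an open subgroup of $1+\varpi_w\cO_w$ with $(\mathcal U_w-1)F(M_w)\subset\fo_w$. There, conjugation by $\bd(\mathcal U_w)$ does not change $\rho$ on the upper and lower unipotent subgroups, which generate $\SL_2(\cO_w)$. At every non-special place we let $\bd(\mathcal U_w)$ act trivially. This extends $\rho$ to $\widetilde\cK=\cK\,\bd(\mathcal U)$, where $\mathcal U=\prod\mathcal U_w$.

Let $Z$ be the central subgroup generated by $\iota$, and let $Y=\GL_2(K)\backslash\GL_2(\A)/Z$. Since $K^\times\cap\mathcal U\iota^{2\mathbb Z}=\{1\}$, we may extend $\Theta_\varphi$ to $Y$ by
\[\Theta_\varphi(\gamma zs\,\bd(u))=\Theta_{\rho(\bd(u))\varphi}(s)\qquad(\gamma\in\GL_2(K),\ z\in Z,\ s\in\SL_2(\A),\ u\in\mathcal U),\]
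and by zero elsewhere. We normalize the invariant measure on $Y$ so that the set of these points has the same volume as $\SL_2(K)\backslash\SL_2(\A)$.

By a \emph{family} we mean a linear map $\varphi\mapsto\Phi_\varphi$ from $\cH$ to $L^2(Y)$ such that $\Phi_\varphi(\bg k)=\Phi_{\rho(k)\varphi}(\bg)$ for $k\in\widetilde\cK$. Put $\|\Phi\|^2=\sum_\nu\|\Phi_{\delta_\nu}\|^2$. Then $\Theta$ is a family with the same norm as before. For every family and every $\bg\in\GL_2(\A)$,
\begin{equation}\label{restrict}
\int_{\SL_2(K)\backslash\SL_2(\A)}\sum_\nu|\Phi_{\delta_\nu}(s\bg)|^2\,ds\le\|\Phi\|^2,
\end{equation}
because the left side is the contribution of one determinant class to the right side. For an idele $\xi$, write
\[W_\Phi(\xi)=\int_{\A/K}\Phi_{\delta_\mu}\big(\bn(b)\,\tau\bd(\xi)\big)\psi(-b)\,db.\]
Left invariance under $\bd(f)$ shows that the last integral in \eqref{coefficient} equals $W_\Theta(\zeta)$.

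\begin{lemma}\label{poincare}
Let $\xi$ be an idele with $\xi\equiv\zeta\bmod\fo$. Suppose that $v_w(\xi)\le e_w$ at special places and $v_w(\xi)\le0$ at all others. Then every family satisfies $|W_\Phi(\xi)|\ll|\xi|_\A^{1/2}\|\Phi\|$.
\end{lemma}

\begin{proof}
Put $\bg=\tau\bd(\xi)$ and $\mathcal D=\bn(\A)\,\bg\cK\bg^{-1}$. The volume $\mathcal W$ of $\bn(K)\backslash\mathcal D$ is $\asymp|\xi|_\A^{-1}$. Define $p:\SL_2(\A)\to\cH$, supported on $\mathcal D$, by
\[p(\bn(b)\bg k\bg^{-1})=\psi(-b)\rho(k)^{-1}\delta_\mu.\]
This is well defined, because $\rho(\bn(\beta))\delta_\mu=\psi(\beta\zeta)\delta_\mu=\psi(\beta\xi)\delta_\mu$ for $\beta\in\hO$. Let $P(s)=\sum_\gamma p(\gamma s)$, the sum being over $\bn(K)\backslash\SL_2(K)$. Unfolding, Cauchy--Schwarz and \eqref{restrict} give
\[\mathcal W\,|W_\Phi(\xi)|=\Big|\int\Phi_{P(s)}(s\bg)\,ds\Big|\le\|\Phi\|\,\|P\|.\]
Unfolding again,
\[\|P\|^2\le\mathcal W\int_{\A/K}\sum_\gamma|\langle p(\gamma\bn(b)),\delta_\mu\rangle|\,db.\]
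It remains to show that this integral is $O(1)$.

Let $(c,d)$ be the bottom row of $\gamma$. Then $\gamma\bn(b)\in\mathcal D$ exactly when $(c\xi,cb+d)$ is a primitive vector of $\hO^2$, and this vector is the bottom row of the corresponding $k$. If $c=0$, then $d\in\FF_q^\times$, and these terms contribute $O(1)$.

Fix $c\ne0$. The sum over $d$ and the integral over $b$ combine into an integral over $cb+d\in\hO$. We use \eqref{matrix} at special places and the trivial bound $1$ elsewhere. The integral is then at most $q\prod q_w^{-e_w}$, the product being over special $w$. By the hypothesis on $\xi$, at most $q\prod q_w^{e_w}$ elements $c\in K$ satisfy $c\xi\in\hO$. So the total is $O(1)$.
\end{proof}

\subsection{Use of the Ramanujan bound}
We need three published facts.
\begin{enumerate}
\item The orthogonal complement in $L^2(Y)$ of the one-dimensional representations is a direct integral of cuspidal representations and unitary principal series \cite{MW}.
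\item Every local component of a unitary cuspidal representation of $\GL_2(\A)$ is generic and tempered (\cite{Dr}, \cite[Th\'eor\`eme VI.10]{La}). The same holds for unitary principal series. So each local $L$-factor has the form $((1-\alpha X)(1-\beta X))^{-1}$ with $|\alpha|,|\beta|\le1$.
\item In a generic irreducible representation of $\GL_2(K_w)$, the $\cK_1(\varpi^e)$-fixed vectors lie in the span of the translates of the new vector by $\bd(\varpi^{-j})$, $0\le j\le e$. The normalized Whittaker function $W_0$ of the new vector satisfies $\sum_jW_0(\bd(\varpi^j))q_w^{j/2}X^j=((1-\alpha X)(1-\beta X))^{-1}$ \cite{Ca}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{minor}]
Project $\Theta$ away from the one-dimensional representations. This leaves $W_\Theta$ unchanged and does not increase the norm. Put $p_j=\sum_{i=0}^j\alpha^i\beta^{j-i}$, with $\alpha,\beta$ taken at a given place $w$. Multiplication by $p_j$ in the direct integral is an operator of norm at most $j+1$ that commutes with $\GL_2(\A)$. It therefore sends families to families. The same holds for $\alpha\beta p_j$. We now lower the valuations of $\zeta$ one place at a time.

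Let $w$ be good and $v_w(\xi)=l>0$. The Hecke operator $T(\varpi^l)$ acts on spherical vectors as $q_w^{l/2}p_l$. Its usual coset representatives give
\[W_\Phi(\xi)=q_w^{-l}\,W_{T(\varpi^l)\Phi}(\xi\varpi^{-l})=q_w^{-l/2}\,W_{p_l\Phi}(\xi\varpi^{-l}).\]

Let $w$ be special and $v_w(\xi)=l>e=e_w$. On $\cK_1(\varpi^e)$-fixed vectors, let $U$ be $q_w^{-1/2}$ times the sum of the right translations by $\bn(b)\bd(\varpi)$, $b\in\cO_w/\varpi$. It acts as the shift on the sequence $W(\bd(\varpi^j))q_w^{j/2}$, $j\ge0$, where $W$ is the Whittaker function of the vector. By (3), the generating series of this sequence is the $L$-factor times a polynomial of degree at most $e$. Hence $U^{e-1}(U-\alpha)(U-\beta)=0$, and so
\[U^l=p_{l-e}U^e-\alpha\beta\,p_{l-e-1}U^{e-1}.\]
Applying this to $\Phi_{\delta_\mu}$ gives
\[W_\Phi(\xi)=q_w^{-(l-e)/2}\,W_{p_{l-e}\Phi}(\xi\varpi^{e-l})-q_w^{-(l-e+1)/2}\,W_{\alpha\beta p_{l-e-1}\Phi}(\xi\varpi^{e-1-l}).\]

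After treating all such places, $W_\Theta(\zeta)$ is a sum of $O(q^{\eps T})$ terms $\pm|\zeta/\xi|_\A^{1/2}W_\Phi(\xi)$, with $\|\Phi\|\ll q^{\eps T}\|\Theta\|$. Each $\xi$ satisfies the hypotheses of Lemma \ref{poincare}. Indeed, it differs from $\zeta$ only at finite places where both are integral. Therefore
\[W_\Theta(\zeta)\ll q^{\eps T}|\zeta|_\A^{1/2}\|\Theta\|\ll q^{-T+n/2+\eps T}\]
by Lemma \ref{norm}. Now use \eqref{coefficient}.
\end{proof}

\section{Main contribution to the counting function}\label{s:major}

\begin{proposition}\label{majorprop}
We have $\int_{\mathfrak M}E(b)\,db=\mathcal V\big(\mathfrak S+O(q^{\eps T-(T-3n/2)/2})\big)$.
\end{proposition}

By Lemma \ref{short}, only $c=0$ occurs in \eqref{major} when $\deg\fr<H$. The terms with $\deg\fr<\min(H,T-i_0)$ thus give $\mathfrak S+O(q^{n-T+\eps T})$, by Lemma \ref{series}. Further terms exist only if $h<n/2$. They are the sums
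\[R_r=\sum_{\deg\fr=r}\ \sum_{c\in\tau Kc_0}S_\fr(c),\qquad H\le r<T-i_0.\]
Since $h-H/2=(h+n-T)/2<(3n/2-T)/2$, the proposition follows from the next lemma.

\begin{lemma}
For $H\le r\le T$ we have $R_r\ll q^{h-H/2+\eps T}$.
\end{lemma}

\begin{proof}
Suppose first that $F(c_0)=0$. For each $\fr$ at most $q^{r-H+1}$ vectors $c$ contribute, so Lemma \ref{series} gives $R_r\ll q^{-H+\eps T}$. From now on let $F(c_0)\ne0$.

\emph{Step 1: slicing.} Write $M\cap\A c_0=\mathfrak bc_0$, so that $\vol\mathfrak b=q^{a_1+1}$. By duality $B(c_0,\Lambda)=\fo\mathfrak b^{-1}$. The ideal $\mathfrak a=\tau B(c_0,\Lambda)$ thus has volume $q^{H-1}$. By Riemann--Roch, the set $\mathcal M=K\cap(\tau B(c_0,\mu)+\mathfrak a)$ has exactly $q^{H-1}$ elements. Poisson summation along $Kc_0$ gives
\[R_r=\frac1{\#\mathcal M}\sum_{m\in\mathcal M}\ \sum_{\deg\fr=r}\sigma_\fr(m),\qquad\sigma_\fr(m)=\sum_a\ \avg_{\substack{y\in\mu+\Lambda\\\tau B(c_0,y)=m}}\psi\big(a(F(y)-\zeta)\big).\]
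Each slice is a coset of the ternary lattice $\Lambda'=\Lambda\cap c_0^\perp$. We have $\vol\Lambda'=\vol\Lambda/\vol B(c_0,\Lambda)\asymp q^{-h}$. Therefore $D=[\Lambda'^*:\Lambda']=\prod D_w$ satisfies $D\asymp q^{2h}$.

\emph{Step 2: the local factors.} Write $\sigma_\fr(m)=\prod_w\sigma_w(k_w,m)$. By \eqref{gauss},
\begin{equation}\label{ternary}
|\sigma_w(k,m)|\le D_w^{1/2}q_w^{-k/2}.
\end{equation}
Put $f_m=f-m^2/(4F(c_0))$. For $y$ in the slice, let $u\in\Lambda'^*$ be its projection to $c_0^\perp$. Then
\[F(y)-\zeta=F(u)-f_m/\tau^2.\]
The left side lies in $\fo$, so the poles of $f_m/\tau^2$ have degree at most $2h+O(1)$. If $f_m\ne0$, its zeros therefore have degree $O(T)$. In that case let $\chi_m$ be the character attached to the square root of $\Delta(m^2-4F(c_0)f)$.

At a finite place with $D_w=1$, the vector $u$ runs over the unimodular lattice $\Lambda'_w$. Counting points on a quadric over the residue field gives
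\begin{equation}\label{unram}
\begin{cases}\sigma_w(1,m)=\chi_m(w)/q_w\ \text{ and }\ \sigma_w(k,m)=0\text{ for }k\ge2,&\text{if }v_w(f_m/\tau^2)=0,\\ \sigma_w(1,m)=0,&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 3: ordinary slices.} Call $m$ \emph{exceptional} if $m^2-4F(c_0)f\in\FF_q\Delta K^2$. For any other $m$, the character $\chi_m$ is geometrically nontrivial and has conductor of degree $O(T)$. By Weil's theorem, its $L$-function is a polynomial satisfying the Riemann hypothesis.

Consider $\sum_\fr\sigma_\fr(m)z^{\deg\fr}$ in the disc $|z|\le q^{1/2-\eps}$. The places in the first case of \eqref{unram} contribute $L(z/q,\chi_m)$, with the remaining Euler factors removed, times an absolutely convergent product. There are $o(T)$ remaining places, and by \eqref{ternary} each contributes $O_\eps(D_w^{1/2})$. So the series is holomorphic and $O(q^{h+\eps T})$ in this disc. Cauchy's estimate gives
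\[\sum_{\deg\fr=r}\sigma_\fr(m)\ll q^{h-r/2+\eps T}.\]

\emph{Step 4: exceptional slices.} For every $m$, taking absolute values at $|z|=q^{-\eps}$ and using \eqref{ternary} and \eqref{unram} gives
\[\sum_{\deg\fr=r}|\sigma_\fr(m)|\ll q^{h+\eps T}.\]
It suffices to show that $O(q^{\eps T})$ values of $m$ are exceptional, since they then contribute $O(q^{h-H+\eps T})$ to $R_r$.

Choose an effective divisor $\mathfrak n$ of degree $2n+O(1)$ with $\mathfrak nM\subset\Lambda$, and put $\mathfrak c=\mathfrak n^{-1}\mathfrak a$. Then $\mathcal M\subset\mathfrak c$. Also $F(c_0)\mathfrak b^2$ and $\zeta$ lie in $\mathfrak n^{-1}\fo$, so $F(c_0)f\in\mathfrak c^2$. The ideal $F(c_0)f\mathfrak c^{-2}$ is thus an effective divisor, and its degree is $O(T)$.

An exceptional $m$ gives an element of trace $2m$ and norm $4F(c_0)f$ in one of the algebras $K[X]/(X^2-\nu\Delta)$, $\nu\in\FF_q^\times$. At every place, this element lies in $\mathfrak c$ times the maximal order. By the divisor bound there are $O(q^{\eps T})$ possibilities for its divisor. Each divisor belongs to at most $q^2$ elements.
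\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{adelic}]
Propositions \ref{minor} and \ref{majorprop} give
\[\mathcal N=\mathcal V\Big(\mathfrak S+O\big(q^{\eps'T-(T-3n/2)/2}\big)\Big)\]
for every $\eps'>0$, and $\mathfrak S\gg q^{-\eps'T}$ by Lemma \ref{series}. Under the hypothesis of the theorem, $T-3n/2$ is at least a fixed positive multiple of $T$. Taking $\eps'$ small, we get $\mathcal N>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose local data for Theorem \ref{adelic}.

At $\infty$ take the given $x_\infty$ and $e_\infty=\max(k,\omega)$. The cone condition gives $|x_\infty|^2\asymp|f|$.

At $w\mid\Delta$ take a local solution $x_w$ of \eqref{system} and $e_w=v_w(g)$. Since $v_w(f)$ is bounded, $|f|_w\asymp\|x_w\|_w\asymp1$.

At any other place, $F$ is unimodular and isotropic, so it represents every element of $\cO_w$ primitively. Hence there is a local solution of \eqref{system} with $\|x_w\|_w=q_w^{-j_w}$ and $0\le j_w\le v_w(g)$. Indeed, if some local solution is divisible by $g$, we may replace it by $g$ times a primitive representation of $f/g^2$. Put $e_w=v_w(g)-j_w$.

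With $J=\sum j_w\deg w$ we have
\[n\le\deg g+k-J+O(1),\qquad T+n=\tfrac12\deg f-J+O(1).\]
So $T\ge(\frac32+\frac\eps2)n+\frac C2-O(1)$, and Theorem \ref{adelic} applies. Its solution is integral and congruent to $\lambda$ modulo $g$. It is as close to $x_\infty$ as required, and it lies in $\Omega$ because $e_\infty\ge\omega$.
\end{proof}

\section{Residue classes of small height}\label{s:small}

We now prove Theorem \ref{small}. In this section $n=\deg g$, $N=\deg f$ and $\delta=F(c)\ne0$. By Theorem \ref{main} we may assume that $n$ is large and $N\le6n$. The estimates of Subsection \ref{s:not} are used with $n$ in place of $T$. In exponents, $O(h+1)$ stands for an absolute multiple of $h$ plus a constant depending on $F$.

\subsection{Choice of a hyperplane}

\begin{lemma}\label{plane}
There are $m\in\cO$ and a prime $w_0\nmid g\Delta\delta$ with $v_{w_0}(4\delta f-m^2)=1$, and there are points $x_w\in X_f(K_w)$ with $B(c,x_w)=m$ for all $w$, such that:
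\begin{enumerate}
\item for finite $w$, the point $x_w$ is an integral solution of \eqref{system};
\item $\|c\wedge x_w\|_w=|g|_w$ for $w\notin\Sigma$, and $\|c\wedge x_w\|_w\gg\|c\|_w|f|_w^{1/2}$ for $w\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in\Sigma$. There is a local solution not parallel to $c$, and the map $x\mapsto(F(x),B(c,x))$ is a submersion at it. After rescaling at $\infty$, the pair $(c,f)$ lies in a fixed compact set. So a suitable $x_w$ exists for all $m$ in some ball of radius $\gg\|c\|_w|f|_w^{1/2}$.

Let $w\notin\Sigma$. Put $\beta=\alpha$ if $w\mid g$, and $\beta=1$ otherwise. We require $\alpha m\equiv f+\alpha^2\delta\bmod g^2$. Since $f\equiv\alpha^2\delta\bmod g$, both
\[b=(m-2\beta\delta)/g\qquad\text{and}\qquad z_w=(f-\beta m+\beta^2\delta)/g^2\]
lie in $\cO_w$. By \eqref{identity} we may take $x_w=\beta c+gu$, provided $u\in\cO_w^4$ satisfies $B(c,u)=b$ and $F(u)=z_w$, with $c\wedge u$ primitive.

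If $w\nmid\delta$, such a $u$ exists, because the unimodular ternary lattice $c^\perp$ represents every integer primitively. If $w\mid\delta$, choose an integral isotropic $c^*$ with $B(c,c^*)=1$. The complement of $\langle c,c^*\rangle$ is a unimodular binary lattice, and so represents every unit. Thus if $z_w$ is a unit, we may take $u=bc^*+u'$ with $u'$ in this complement.

By Weil's bound there is a prime $w_0\nmid g\Delta\delta f$, of degree $O(\log n)$, modulo which $\delta f$ is a square. (If $\delta f$ is a constant times a square, take a prime of even degree.) One class of $m$ modulo $w_0^2$ gives $v_{w_0}(4\delta f-m^2)=1$.

All the conditions except $w\nmid z_w$ hold on a progression $m=m_1+m_2\nu$, $\deg\nu<Q$. Here $m_2$ is $g^2w_0^2$ times a bounded power of $\Delta$, and
\[Q\ge h+N/2-2n-O(\log n)\ge\eps n/3.\]
For each $w\mid\delta$ outside $\Sigma$, the condition $w\nmid z_w$ excludes one class of $\nu$ modulo $w$. There are $o(n)$ such places. By inclusion--exclusion, at least $q^Q\prod(1-q_w^{-1})-2^{o(n)}>0$ values of $\nu$ remain.
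\end{proof}

Let $V'=c^\perp\subset K^4$ and $L'=V'\cap\cO^4$. The vectors $y_w=(2\delta x_w-mc)/g$ lie in $V'(K_w)$, and are integral for finite $w$. They all satisfy
\[F(y_w)=f':=\delta(4\delta f-m^2)/g^2.\]
Since $c\wedge y_w=2\delta\,c\wedge x_w/g$, Lemma \ref{plane} and the product formula give
\begin{equation}\label{height}
\prod_w\|y_w\|_w\gg q^{N/2-n}\ge q^{n-h}.
\end{equation}
It suffices to find $y\in V'(K)$ with $F(y)=f'$ and $y\equiv y_w\bmod\delta L'_w$ for all finite $w$. For then $x=(gy+mc)/(2\delta)$ solves \eqref{system}.

\subsection{Reduction to toric periods}
The even Clifford algebra $\mathcal A$ of $V'$ is a quaternion algebra ramified at $\infty$, and $G=\mathcal A^\times/K^\times=\mathrm{SO}(V')$. The determinant $\delta'$ of $L'$ divides $\Delta\delta$. Let $\mathcal R$ be a maximal order containing the even Clifford order of $L'$. Identify $V'$ with the trace zero part $\mathcal A_0$ so that $\nrd=\delta'F$. Comparing determinants gives
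\[\delta'^2(\mathcal R\cap\mathcal A_0)\subset L'\subset\mathcal R.\]
Let $U\subset G(\A)$ be the product of $G(K_\infty)$ and the principal congruence subgroup of $\mathcal R$ of level $(\Delta\delta)^3$. It fixes every $y_w$ modulo $\delta L'_w$.

Give $G(K)\backslash G(\A)$ mass $1$. By the mass formula, $\vol U\ge q^{-O(h+1)}$. Unit groups of orders in $\mathcal A$ have fewer than $q^2$ elements. So every double coset in $G(K)\backslash G(\A)/U$ has volume at least $q^{-O(h+1)}$, and there are at most $q^{O(h+1)}$ of them.

By the theorems of Hasse--Minkowski and Witt, there are $y_0\in V'(K)$ and $\bg\in G(\A)$ with $y_w=\bg_w^{-1}y_0$ for all $w$. The stabilizer $\mathbf T$ of $y_0$ is the torus of the quadratic field $K'=K(y_0)$, which is ramified at $w_0$. Let $\chi'$ be the character of $K'/K$. If $\mathbf T(\A)\bg$ meets $\gamma U$ with $\gamma\in G(K)$, then $y=\gamma^{-1}y_0$ is the vector we need.

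Write $P(\phi)$ for the average of $\phi(s\bg)$ over $s\in\mathbf T(K)\backslash\mathbf T(\A)$. Take an orthonormal basis of the $U$-invariant automorphic functions, consisting of characters and of pure tensors in infinite-dimensional representations. The indicator function of $G(K)U$, divided by its volume, equals $\sum_\phi\overline{\phi(1)}\phi$. So we must show that
\begin{equation}\label{goal}
\sum_\phi\overline{\phi(1)}P(\phi)\ne0.
\end{equation}
The constant function contributes $1$. A nontrivial character has nonzero period only if it is $\chi'\circ\nrd$, and that character is not invariant under $U_{w_0}$. For the remaining $\phi$, both their number and $|\phi(1)|$ are at most $q^{O(h+1)}$.

\subsection{Bounding the periods}
Let $\phi=\bigotimes\phi_w$ lie in the infinite-dimensional representation $\pi$, with each $\phi_w$ a unit vector. Let $\Sigma'$ consist of $\infty$ and the primes of $\Delta\delta f'$, so $\#\Sigma'=o(n)$. Parametrize $\mathbf T$ by $s\mapsto s+y_0$, with invariant differential $ds/\nrd(s+y_0)$. Waldspurger's formula over function fields \cite{CW} states that, up to a positive constant depending only on $q$,
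\[|P(\phi)|^2=\frac{\zeta_K^{\Sigma'}(2)\,L^{\Sigma'}(\frac12,\pi)\,L^{\Sigma'}(\frac12,\pi\otimes\chi')}{L^{\Sigma'}(1,\chi')^2\,L^{\Sigma'}(1,\pi,\mathrm{Ad})}\prod_{w\in\Sigma'}I_w,\qquad I_w=\int_{K_w}\frac{\langle\pi_w(s+y_w)\phi_w,\phi_w\rangle}{|s^2+\nrd y_w|_w}\,ds.\]
The superscript removes the Euler factors in $\Sigma'$. These $L$-functions have conductors of degree $O(n)$. They satisfy the Riemann hypothesis, by Jacquet--Langlands and \cite[Th\'eor\`eme VI.10]{La}. (For certain dihedral $\pi$, the adjoint $L$-function contains that of the constant quadratic character, which is $\asymp1$ at $1$.) So the quotient in front of the product is $O(q^{\eps' n})$ for every $\eps'>0$.

Let $\|\cdot\|'_w$ be the sup norm of $\mathcal R_w\simeq M_2(\cO_w)$ at split places, and $|\nrd(\cdot)|_w^{1/2}$ at ramified places. At a split place, $\pi_w$ is tempered. Its matrix coefficients are then at most $\dim\langle\mathcal R_w^\times\phi_w\rangle$ times the Harish-Chandra function \cite{CHH}. Hence
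\[|\langle\pi_w(b)\phi_w,\phi_w\rangle|\ll d_w\big(|\nrd b|_w/\|b\|_w'^{\,2}\big)^{1/4},\qquad\prod_wd_w\le q^{O(h+1)},\]
with an absolute implied constant. At ramified places the same bound holds trivially with $d_w=1$. Since $q$ is odd, $\|s+y_w\|'_w\ge\|y_w\|'_w$. Therefore
\[|I_w|\ll d_w\|y_w\|_w'^{\,-1/2}\int_{K_w}|s^2+\nrd y_w|_w^{-3/4}\,ds\ll d_w\|y_w\|_w'^{\,-1/2}\,|\delta'f'|_w^{-1/4}.\]
We have $\prod_{w\in\Sigma'}|\delta'f'|_w=1$, and $\|y_w\|'_w=1$ outside $\Sigma'$. The norms $\|\cdot\|'_w$ and $\|\cdot\|_w$ on $V'$ differ in total by a factor $q^{O(h+1)}$; at $\infty$ this uses that $F$ is anisotropic. So \eqref{height} gives
\[|P(\phi)|^2\ll q^{O(h+1)+\eps'n-n/2}.\]
Take $\eps'=1/10$. The sum in \eqref{goal} is then $1+O(q^{O(h+1)-n/5})$. It is nonzero when $h\le\eta n$ with $\eta$ a small absolute constant and $n$ is large. This proves Theorem \ref{small}.\qed

\begin{thebibliography}{KNS}
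\bibitem[AT]{AT} S. A. Altu\u g and J. Tsimerman, \emph{Metaplectic Ramanujan conjecture over function fields with applications to quadratic forms}, Int. Math. Res. Not. (2014).
\bibitem[BKS]{BKS} T. D. Browning, V. V. Kumaraswamy and R. S. Steiner, \emph{Twisted Linnik implies optimal covering exponent for $S^3$}, Int. Math. Res. Not. (2019).
\bibitem[Ca]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).
\bibitem[CW]{CW} C.-Y. Chuang and F.-T. Wei, \emph{Waldspurger formula over function fields}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem[CU]{CU} L. Clozel and E. Ullmo, \emph{\'Equidistribution de mesures alg\'ebriques}, Compos. Math. 141 (2005).
\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).
\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Proof of the Petersson conjecture for $\GL(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. 22 (1988).
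\bibitem[DS]{DS} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. 99 (1990).
\bibitem[KNS]{KNS} I. Khayutin, P. D. Nelson and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.
\bibitem[La]{La} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem[Mo]{Mo} M. Morgenstern, \emph{Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$}, J. Combin. Theory Ser. B 62 (1994).
\bibitem[Ro]{Ro} J. Rouse, \emph{Integers represented by positive-definite quadratic forms and Petersson inner products}, arXiv:1802.03437.
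\bibitem[RT]{RT} J. Rouse and K. Thompson, \emph{Quaternary quadratic forms with prime discriminant}, arXiv:2206.00412.
\bibitem[Sa]{Sa} N. T. Sardari, \emph{Optimal strong approximation for quadratic forms}, Duke Math. J. 168 (2019).
\bibitem[SZ]{SZ} N. T. Sardari and M. Zargar, \emph{Optimal strong approximation for quadrics over $\FF_q[t]$}, arXiv:1907.07839.
\bibitem[SZ2]{SZ2} N. T. Sardari and M. Zargar, \emph{Ramanujan graphs and exponential sums over function fields}, arXiv:1909.07365.
\bibitem[Wa]{Wa} F. Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, arXiv:2012.04311.
\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\end{thebibliography}
\end{document}
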